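\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\rul}{\mathrm{irr}_{\mathrm{rul}}}
\newcommand{\con}{\mathrm{irr}_{\mathrm{con}}}

\title{A short proof that hypersurfaces are far from ruled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof of Fiammengo's lower bounds for the
degree of a rational map from a very general complex hypersurface to a ruled
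variety or a conic bundle. The bounds improve slightly along the way. In
particular, a very general hypersurface of dimension $n\geq3$ and degree
$d\geq 2(n+2)/3$ is not ruled, a range that includes quintic fivefolds.
The proof uses only the function field of Koll\'ar's inseparable cover, and needs
no resolution of its singularities.
\end{abstract}

\section{Introduction}

Varieties birational to a product $Y\times\PP^1$ are called ruled. The failure of
this property is measured by $\rul(X)$, the least degree of a dominant,
generically finite rational map from $X$ to such a product. Let
$X_d\subset\PP^{n+1}_\CC$ be a very general hypersurface of degree $d$ and
dimension $n\geq3$. Koll\'ar \cite{Kollar} proved that $X_d$ is not ruled for
\[
d\geq 2\left\lceil\frac{n+3}{3}\right\rceil .
\]
Using a family due to Mori \cite{Mori}, he specialized $X_d$ to an inseparable
cover $X\to Z$ of a hypersurface $Z$ in characteristic $p$, and found
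$(n-1)$-forms on a resolution of $X$. With these forms Totaro \cite{Totaro} proved
stable irrationality for $d\geq2\lceil(n+2)/3\rceil$, a conclusion that other
methods have since extended to all $d\geq4$ \cite{Hotchkiss,BBPZ}.
Chen--Stapleton \cite{CS} bounded $\rul(X_d)$ by taking traces of the same forms.
Their estimate was recently sharpened by Fiammengo \cite[Thm.~1.1]{Fiammengo} to
\begin{equation}\label{eq:old}
\rul(X_d)\geq\max_{p\leq d\text{ prime}}
\min\left\{p,\ (p+1)\left\lfloor\frac dp\right\rfloor-n\right\},
\end{equation}
which gives non-ruledness in Totaro's range.

Given a map $X\dashrightarrow Y\times\PP^1$ of small degree, Fiammengo shows that
$X\dashrightarrow Y$ factors through $Z$, and then produces a form on $Z$ that
cannot exist. For this the traces are descended to all normal models of $Y$ and
compared pointwise with Koll\'ar's forms, and the Jacobson correspondence is
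applied. The proof also rests on Koll\'ar's resolution, the trace map of
de Jong--Starr \cite{dJS}, a weak Lefschetz theorem in characteristic $p$, and the
specialization theorem of \cite{CS}.

We keep the idea of factoring through $Z$ and dispense with these tools. The point
is to work with forms on a function field that are regular on \emph{every} smooth
variety dominating it. Koll\'ar's forms have this property because a wedge of two
logarithmic differentials has at most a simple pole, so no singularity has to be
classified or resolved. Their traces inherit the property by the Hurwitz formula.
It remains to look at one and the same trace on two varieties. On $Y\times\PP^1$
it gives the factorization, and on $Z\times\PP^1$ it gives the contradiction.
As no projective model of the cover is needed, there is also no need to round $d$
down to a multiple of $p$.

\begin{theorem}\label{thm:ruled}
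For $n\geq3$ and $d\geq2$, a very general hypersurface $X_d\subset\PP^{n+1}_\CC$
of degree $d$ satisfies
\[
\rul(X_d)\geq\max_{p\leq d\text{ prime}}
\min\left\{p,\ d+\left\lfloor\frac dp\right\rfloor-n\right\}.
\]
In particular, it is not ruled when $d\geq 2(n+2)/3$.
\end{theorem}

This contains \eqref{eq:old}, since $d\geq p\lfloor d/p\rfloor$. The threshold for
non-ruledness drops by one when $n\equiv2\pmod 3$, the first such case being the
quintic fivefold.

Define $\con(X)$ in the same way as $\rul(X)$, but allow as target any variety
with a fibration whose generic fibre is a smooth conic. Two short additions to
the proof give the corresponding strengthening of \cite[Thm.~1.2]{Fiammengo}.

\begin{theorem}\label{thm:conic}
For $n\geq3$ and $d\geq3$, a very general hypersurface $X_d\subset\PP^{n+1}_\CC$
of degree $d$ satisfies
\[
\con(X_d)\geq\max_{p\leq d\text{ odd prime}}
\min\left\{p,\ d+\left\lfloor\frac dp\right\rfloor-n\right\}.
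\]
In particular, it is not birational to a conic bundle when $d\geq 3(n+2)/4$.
\end{theorem}

\paragraph{Further credits.}
Bounding degrees by traces of forms is a standard technique, see \cite{BDELU}.
Braune \cite{Braune} had already avoided the resolution in Koll\'ar's
non-ruledness argument, by a study of Thom--Boardman singularities. To specialize
we use Ohm's ruled residue theorem \cite{Ohm}, whose known short proof is recalled
below. Everything else that we use without proof is textbook material.

\section{An obstruction from forms of the first kind}

In this section $k$ is an algebraically closed field of characteristic $p>0$.
All fields are finitely generated over $k$, and all embeddings and differentials
are taken over $k$.

\begin{definition}
A form $\alpha\in\Omega^i_L$ is \emph{of the first kind} if, for every smooth
variety $W$ and every embedding $L\hookrightarrow k(W)$, the image of $\alpha$ is
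regular on $W$.
\end{definition}

This is a version of a classical notion; compare the unramified forms of
\cite{Unramified}. The variety $W$ need not be proper, and its dimension may
exceed the transcendence degree of $L$. The following criterion takes the place
of \cite[Prop.~2.3]{Fiammengo}, in the generality that the theorems require.

\begin{proposition}\label{prop:criterion}
Let $Z$ be a smooth variety of dimension $n$ with $H^0(Z,\Omega_Z^{n-1})=0$ and
function field $E=k(x_1,\dots,x_N)$. Let $L=E(y)$, where $y^p\in E$ and
$y\notin E$, and let $\theta\neq0$ lie in the image of
$\Omega_E^{n-1}\to\Omega_L^{n-1}$. Suppose that $h\theta$ is of the first kind for
every monomial $h$ of degree less than $r$ in the $x_i$. Then every subfield
$F=K(t)\subset L$, with $t$ transcendental over $K$, satisfies
\[
[L:F]\geq\min\{p,r+1\}.
\]
\end{proposition}

An extension $L/F$ of degree less than $p$ is separable. Hence
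$\Omega^i_L=L\otimes_F\Omega^i_F$, and the field trace induces a map
$\Tr\colon\Omega^i_L\to\Omega^i_F$.

\begin{lemma}\label{lem:trace}
If $[L:F]<p$ and $\alpha\in\Omega^i_L$ is of the first kind, then so is
$\Tr\alpha$.
\end{lemma}

\begin{proof}
Let $F\subset k(W)$ with $W$ smooth. Take the minimal polynomial of a primitive
element of $L/F$, and let $M$ be its splitting field over $k(W)$. Then $M/k(W)$ is
Galois of degree dividing $[L:F]!$, which is prime to $p$. Let $W'$ be the smooth
locus of the normalization of $W$ in $M$. The pullback of $\Tr\alpha$ to $W'$ is
the sum of the images of $\alpha$ under the $F$-embeddings $L\to M$, so it is
regular.

Suppose that $\Tr\alpha$ has a pole along a prime divisor $D\subset W$. Its wedge
product with a suitable form, regular at the generic point of $D$, is then a form
of top degree with a pole along $D$. Let $D'\subset W'$ lie over $D$, with
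ramification index $\rho$. The ramification is tame, so by the Hurwitz formula
this top form has order at most $-\rho+(\rho-1)<0$ along $D'$. But both its
factors are regular along $D'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Suppose that $b=[L:F]$ satisfies $b<p$ and $b\leq r$. The field $L$ is both
separable and purely inseparable over its subfield $F[x_1,\dots,x_N]$, so the two
are equal. The $F$-span of the monomials of degree at most $j$ therefore grows
strictly with $j$ until it reaches $L$. Thus the monomials $h$ of degree less than
$r$ span $L$ over $F$. As the trace pairing is nondegenerate, every
$\alpha\in\Omega^i_L$ satisfies
\begin{equation}\label{eq:detect}
\Tr(h\alpha)=0\text{ for all these }h\quad\Longrightarrow\quad\alpha=0 .
\end{equation}
By Lemma \ref{lem:trace} the forms $\Tr(h\theta)$ are of the first kind.

\smallskip
\emph{Step 1: $K\subset E$.}
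Let $a\in K$, and choose a smooth variety $Y$ with function field $K$ on which $a$
is regular. Then $\Tr(h\theta\wedge\dd a)=\Tr(h\theta)\wedge\dd a$ is a regular
form of top degree on $Y\times\PP^1$, so it is zero. By \eqref{eq:detect},
$\theta\wedge\dd a=0$. Now $\Omega^1_L$ is the direct sum of $L\,\dd y$ and the
hyperplane spanned by $\dd E$, and $\theta$ generates the top exterior power of
this hyperplane. Writing $a=\sum_{j<p}c_jy^j$ with $c_j\in E$, we get
\[
0=\theta\wedge\dd a=\Big(\sum_{j<p} jc_jy^{j-1}\Big)\,\theta\wedge\dd y ,
\]
and so $a=c_0\in E$.

\smallskip
\emph{Step 2: every $(n-1)$-form of the first kind on $K(t)$ is zero.}
Extend the inclusion $K\subset E$ to an embedding
$K(t)\hookrightarrow k(Z\times\PP^1)$ by sending $t$ to the coordinate of $\PP^1$.
A basis of $\Omega^1_K$ stays linearly independent in $\Omega^1_L$, hence also in
$\Omega^1_E$, so this embedding is injective on forms. It sends $(n-1)$-forms of
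the first kind into
\[
H^0(Z\times\PP^1,\Omega^{n-1}_{Z\times\PP^1})=H^0(Z,\Omega_Z^{n-1})=0 .
\]

Thus all the $\Tr(h\theta)$ vanish, and \eqref{eq:detect} gives $\theta=0$, a
contradiction.
\end{proof}

\begin{remark}[Conic bundles]\label{rem:conic}
For odd $p$, the proposition also holds when $F$ is the function field of a smooth
conic over $K$. Spread the conic out to a smooth proper family $V\to Y$, where
$Y$ is smooth and $\Omega^1_Y$ is free with basis $\dd a_1,\dots,\dd a_{n-1}$.
Step 1 applies with $V$ in place of $Y\times\PP^1$. It shows that $K\subset E$ and
that $\eta=\Tr(h\theta)$ satisfies $\eta\wedge\dd a_i=0$ for all $i$. Hence
$\eta=c\,\dd a_1\wedge\dots\wedge\dd a_{n-1}$, where $c$ is regular on $V$ and so
lies in $K$. As in \cite[Rem.~2.5]{Fiammengo}, choose $t$ with $[F:K(t)]=2$. By
Lemma \ref{lem:trace}, $\Tr_{F/K(t)}\eta=2\eta$ is of the first kind on $K(t)$.
Step 2 gives $\eta=0$, and we conclude by \eqref{eq:detect}.
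\end{remark}

\section{Proofs of Theorems \ref{thm:ruled} and \ref{thm:conic}}

Fix $n\geq3$ and a prime $p\leq d$, and put
\[
k=\overline{\mathbb F}_p,\qquad e=\min\{\lfloor d/p\rfloor,\ n-1\},\qquad
r=d+e-n-1 .
\]
It suffices to prove the lower bound $\min\{p,r+1\}$. Indeed, if
$e\neq\lfloor d/p\rfloor$, then $d\geq pn$ and $r+1=d-1\geq p$.

Let $g\in k[x_1,\dots,x_{n+1}]$ be a general polynomial of degree $e$. The
projective closure $Z\subset\PP^{n+1}$ of $\{g=0\}$ is smooth, and so is its
hyperplane section at infinity $H$. The conormal and Euler sequences give
inclusions
\[
\Omega_Z^{n-1}\subset\Omega^n_{\PP^{n+1}}(e)|_Z\subset
\cO_Z(e-n)^{\oplus\binom{n+2}{n}},
\]
so $H^0(Z,\Omega^{n-1}_Z)=0$. Put $E=k(Z)$.

Let $f$ be a polynomial of degree at most $d$, viewed in $E$. At a closed point
$z\in Z$ choose local parameters $z_1,\dots,z_n$ and a local equation $u$ of $H$,
with $u=1$ if $z\notin H$. Write $f_i=\partial f/\partial z_i$, and let
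\[
J_z=\cO_{Z,z}\,u^df_1+\dots+\cO_{Z,z}\,u^df_n\subset E .
\]
This module does not depend on the choices. In place of Koll\'ar's description of
the critical points of $f$, a rough dimension count is enough.

\begin{lemma}\label{lem:general}
For general $f$ we have $1\in J_z$ for all $z$ outside a finite set $\Sigma$. At
each $z\in\Sigma$ the parameters can be chosen so that $z_1,z_2\in J_z$.
\end{lemma}

\begin{proof}
Let $P$ be the space of polynomials of degree at most $d$. Since $d\geq2$, the map
$f\mapsto\varphi=u^df$ sends $P$ onto $\cO_{Z,z}/\fm_z^3$ for every $z$.

For $z\in H$ take $z_1=u$. Then $J_z$ is generated by $\varphi_1-(d/u)\varphi$ and
$\varphi_2,\dots,\varphi_n$. If $1\notin J_z$, then $\varphi_2,\dots,\varphi_n$
vanish at $z$. So does $\varphi_1$ if $p\mid d$, and so does $\varphi$ if
$p\nmid d$, as one sees on multiplying the first generator by $u$. These are $n$
independent linear conditions on $f$. As $\dim H=n-1$, a general $f$ satisfies
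them at no point of $H$.

For $z\notin H$, the condition $1\notin J_z$ says that $f_1,\dots,f_n\in\fm_z$.
Such pairs $(z,f)$ form a vector bundle over $Z\setminus H$, whose total space is
irreducible of dimension $\dim P$. The pairs for which the $f_i$ span at most a
line in $\fm_z/\fm_z^2$ form a closed subset. It is a proper subset, because it
omits the $2$-jet $z_1z_2$. So a general $f$ occurs in finitely many pairs, and in
each of them two of the $f_i$ belong to a system of local parameters.
\end{proof}

Fix such an $f$. Then $\dd f\neq0$ in $\Omega^1_E$, so $L=E[y]/(y^p-f)$ is a field.
By adjunction there is a rational $n$-form $\sigma$ on $Z$ with divisor
$(e-n-2)H$. Write $\sigma=\dd f\wedge\tilde\theta$ with
$\tilde\theta\in\Omega^{n-1}_E$; this determines $\tilde\theta$ modulo
$\dd f\wedge\Omega_E^{n-2}$. The kernel of $L\otimes_E\Omega^1_E\to\Omega^1_L$ is
spanned by $\dd f$. Hence the image $\theta\in\Omega_L^{n-1}$ of $\tilde\theta$ is
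well defined and nonzero. It is Koll\'ar's form. Explicitly, if
$\sigma=c\,\dd z_1\wedge\dots\wedge\dd z_n$, then for any $i$ with $f_i\neq0$,
\begin{equation}\label{eq:theta}
\theta=\pm\frac{c}{f_i}\,
\dd z_1\wedge\dots\wedge\widehat{\dd z_i}\wedge\dots\wedge\dd z_n .
\end{equation}

\begin{lemma}\label{lem:firstkind}
If $h$ is a monomial of degree less than $r$ in $x_1,\dots,x_{n+1}$, then
$h\theta$ is of the first kind.
\end{lemma}

\begin{proof}
Let $L\subset k(W)$ with $W$ smooth, and let $R$ be the local ring of a prime
divisor of $W$. It is enough to show that $h\theta$ is regular over $R$. As $Z$ is
proper, $R$ has a centre $\xi\in Z$. Choose a closed point $z$ in the closure of
$\xi$, with $z\notin\Sigma$ unless $\xi\in\Sigma$, and choose parameters at $z$ as
in Lemma \ref{lem:general}. Since $\deg h\leq d+e-n-2$, the divisor of $h\sigma$
is at least $-d\cdot H$, and so $u^dhc\in\cO_{Z,z}\subset R$. Pick $i$ such that
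$\delta=u^df_i$ generates the $R$-module $J_zR$. By \eqref{eq:theta} it suffices
to prove that
\[
\delta^{-1}\,\dd z_1\wedge\dots\wedge\widehat{\dd z_i}\wedge\dots\wedge\dd z_n
\]
is regular over $R$.

If $z\notin\Sigma$, then $1\in J_z$, so $\delta^{-1}\in R$ and we are done.
Otherwise $\xi=z$, and all the parameters lie in the maximal ideal of $R$. Choose
$j\in\{1,2\}$ different from $i$ and, using $n\geq3$, an index $l\neq i,j$. Then
\[
\frac{\dd z_j\wedge\dd z_l}{\delta}
=\frac{z_j}{\delta}\cdot z_l\cdot\frac{\dd z_j}{z_j}\wedge\frac{\dd z_l}{z_l}.
\]
Here $z_j/\delta\in R$ because $z_j\in J_z$. If $\pi$ is a uniformizer of $R$,
each logarithmic differential is a regular form plus an integer multiple of
$\dd\pi/\pi$. Their wedge product thus has at most a simple pole, which the factor
$z_l$ cancels.
\end{proof}

Proposition \ref{prop:criterion} therefore applies to $L$. To return to
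characteristic zero we use the following result of Ohm. A bar denotes a residue
field or a residue class.

\begin{lemma}[Ruled residue theorem \cite{Ohm}]\label{lem:ohm}
Let $F=K(t)$ carry a valuation such that $\overline F$ is not algebraic over
$\overline K$, and let $\ell$ be the algebraic closure of $\overline K$ in
$\overline F$. Then $\overline F$ is a rational function field in one variable
over $\ell$.
\end{lemma}

\begin{proof}
Among the elements of the valuation ring with residue outside $\ell$, let $s$ have
the least degree $m$ as a rational function of $t$. Then $1,t,\dots,t^{m-1}$ is a
basis of $F$ over $K(s)$. So any unit $a$ of the valuation ring can be written as
\[
a=\frac{\sum_j A_js^j}{\sum_j B_js^j},\qquad
A_j,B_j\in K[t]\text{ of degree less than }m .
\]
Divide all the $A_j$ and $B_j$ by one of least value among them. The new
coefficients lie in the valuation ring and have degree less than $m$, so their
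residues lie in $\ell$, and one of them is $1$. Since $\bar s$ is transcendental
over $\ell$, the numerator or the denominator is now a unit. As $a$ is a unit,
both are, and $\bar a\in\ell(\bar s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ruled}]
We first realize $L$ as a residue field, by an affine version of Mori's family.
Let $A_0$ be the ring of Witt vectors of $k$, and $Q_0$ its fraction field. Lift
$g$ to a polynomial $\tilde g$ of degree $e$ over $A_0$. Each residue class of
$A_0$ is uncountable, so $f$ lifts to a polynomial $\tilde f$ of degree $d$ whose
coefficients are algebraically independent over the field generated by those of
$\tilde g$. Since $pe\leq d$, the polynomial
\[
G=\tilde g^{\,p}-p^p\tilde f
\]
has degree $d$, and its coefficients are algebraically independent over
$\mathbb Q$. A very general $X_d$ also has an affine equation with algebraically
independent coefficients. As $Q_0$ has the cardinality of the continuum, we can
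identify $\CC$ with an algebraic closure of $Q_0$ so that this equation becomes
$G$.

Let $X_d\dashrightarrow Y\times\PP^1$ be dominant of degree $b$. It is defined
over a finite extension $Q$ of $Q_0$, which gives a subfield $F=K(t)$ of index $b$
in $Q(X_d)$, with $K=Q(Y)$. Let $A$ be the valuation ring of $Q$ and $\varpi$ a
uniformizer; the residue field is $k$. In $A[x_1,\dots,x_{n+1},y]$ the elements
\[
\varpi,\qquad \tilde g-py,\qquad y^p-\tilde f
\]
generate a prime ideal of height three with residue field $L$. Localizing at this
prime and dividing by the last two elements gives a discrete valuation ring with
uniformizer $\varpi$ and residue field $L$. Its fraction field is $Q(X_d)$,
because after inverting $p$ the two relations become $y=\tilde g/p$ and $G=0$.

Restrict this valuation to $K$ and $F$, so that
$k\subset\overline K\subset\overline F\subset L$. Lifts of linearly or
algebraically independent residues are again independent. Hence
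\[
[L:\overline F]\leq b,\qquad \operatorname{trdeg}_k\overline K\leq n-1 .
\]
In particular $\overline F$ is not algebraic over $\overline K$, so it is a
rational function field in one variable by Lemma \ref{lem:ohm}.
Proposition \ref{prop:criterion} now yields
\[
b\geq[L:\overline F]\geq\min\{p,r+1\}.
\]
For the last assertion take $p=2$, and note that $d+\lfloor d/2\rfloor\geq n+2$
exactly when $d\geq2(n+2)/3$.
\end{proof}

For conics we use a known consequence of Ohm's theorem; see \cite{GB} for finer
results.

\begin{lemma}\label{lem:conic}
Let $F$ be the function field of a smooth conic over $K$, with a valuation of
residue characteristic different from $2$ such that $\overline F$ is not algebraic
over $\overline K$. Then $\overline F$ is the function field of a smooth conic
over a field containing $\overline K$.
\end{lemma}

\begin{proof}
Choose $K'/K$ of degree at most $2$ with $F'=F\otimes_KK'\cong K'(t)$, and extend
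the valuation to $F'$. By Lemma \ref{lem:ohm}, $\overline{F'}=\ell(s)$, where
$\ell$ is the algebraic closure of $\overline K$ in $\overline{F'}$. Since
$[\overline{F'}:\overline F]\leq2$, the field $\overline F$ is the fixed field of
an automorphism $\iota$ with $\iota^2=1$, and $\iota$ preserves $\ell$. If $\iota$
is trivial on $\ell$, then $\overline F$ is rational over $\ell$ by L\"uroth's
theorem. Otherwise $\iota$ is a Galois descent datum on $\PP^1_\ell$, and
$\overline F$ is the function field of a form of $\PP^1$ over $\ell^\iota$. In
both cases the curve is a smooth conic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conic}]
Let $p$ be odd, and argue as for Theorem \ref{thm:ruled}, choosing $Q$ so that the
conic fibration is also defined over it. Now $F$ is the function field of a smooth
conic over $K$. Lemma \ref{lem:conic} replaces Lemma \ref{lem:ohm}, and
Remark \ref{rem:conic} gives $b\geq[L:\overline F]\geq\min\{p,r+1\}$. The last
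assertion is the case $p=3$.
\end{proof}

\end{document}
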